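# A short proof that the free dynamical quantum groups are Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timmermann proved that the free orthogonal and free unitary dynamical quantum groups are $(B,\Gamma)$-Hopf algebroids. We deduce both statements from one observation. The defining relations form primitive matrices, and the antipode identity itself forces the antipode to respect such relations. The proof is self-contained, and it does not need the parameter matrix to be self-adjoint in the unitary case.

## 1. Statement and background

### Definitions

We use the definitions of [T]. Algebras are unital, over a field which is $\mathbb C$ when involutions occur. Let $B$ be a commutative algebra on which a group $\Gamma$ acts by automorphisms.

A **$(B,\Gamma)$-algebra** is a $\Gamma\times\Gamma$-graded algebra $A$ with a homomorphism $r\times s\colon B\otimes B\to A_{e,e}$ such that
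$$a\,r(b)s(b')=r(g(b))\,s(h(b'))\,a\qquad(a\in A_{g,h},\ b,b'\in B).\tag{1}$$
A *morphism* is a homomorphism preserving $r$, $s$ and the grading. An *antimorphism* is an antihomomorphism that interchanges $r$ and $s$ and sends degree $(g,h)$ to degree $(h^{-1},g^{-1})$. The crossed product $B\rtimes\Gamma$ is a $(B,\Gamma)$-algebra, with $r(b)=s(b)=b$ and $\deg(bg)=(g,g)$.

The fibre product $A\tilde\otimes C$ is the quotient of $\bigoplus_{f,g,h}A_{f,g}\otimes C_{g,h}$ by the relations
$$s(b)a\otimes c=a\otimes r(b)c,\qquad\text{equivalently by (1),}\qquad a\,s(b)\otimes c=a\otimes c\,r(b).$$
It is a $(B,\Gamma)$-algebra with factorwise product, the maps $r\otimes1$ and $1\otimes s$, and the outer degrees $(f,h)$. As a sum of tensor products over $B$, it is functorial and associative. Its unit is $B\rtimes\Gamma$, via $bg\otimes a\mapsto r(b)a$ and $a\otimes bg\mapsto s(b)a$.

A **bialgebroid** is a $(B,\Gamma)$-algebra with morphisms $\Delta\colon A\to A\tilde\otimes A$ and $\epsilon\colon A\to B\rtimes\Gamma$ satisfying the coassociativity and counit laws. It is a **$(B,\Gamma)$-Hopf algebroid** if it has an antimorphism $S\colon A\to A$ with
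$$\sum a_{(1)}S(a_{(2)})=\hat r(\epsilon(a)),\qquad \sum S(a_{(1)})a_{(2)}=\check s(\epsilon(a)).\tag{2}$$
Here $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$, and the linear maps $\hat r,\check s$ are given by $\hat r(bg)=r(b)$ and $\check s(gb)=s(b)$.

In the involutive setting, $B$ is a $*$-algebra and $\Gamma$ preserves $*$. A **Hopf $*$-algebroid** is a Hopf algebroid with an involution that inverts degrees and commutes with $r,s,\Delta,\epsilon$. Here $(a\otimes c)^*=a^*\otimes c^*$ and $(bg)^*=g^{-1}b^*$.

Maps are applied to matrices entrywise. We write $x^{-\mathsf T}=(x^{-1})^{\mathsf T}$, $\bar x=(x_{ij}^*)$ and $x^*=\bar x^{\mathsf T}$.

### The theorem

Fix $\nabla=(\gamma_1,\dots,\gamma_n)\in\Gamma^n$ and $F\in \mathrm{GL}_n(B)$, and put $\hat F=(\gamma_i(F_{ij}))$. Consider algebras with a homomorphism $r\times s$ from $B\otimes B$ and an $n\times n$ matrix $v$ such that
$$v_{ij}\,r(b)s(b')=r(\gamma_i(b))\,s(\gamma_j(b'))\,v_{ij}.\tag{a}$$

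* Suppose $F_{ij}=0$ unless $\gamma_i=\gamma_j^{-1}$. Then $A_o=A_o^B(\nabla,F)$ is the universal such algebra in which $v$ is invertible and $r(\hat F)\,v^{-\mathsf T}=v\,s(F)$.
* In the involutive setting, suppose $F_{ij}=0$ unless $\gamma_i=\gamma_j$. Then $A_u=A_u^B(\nabla,F)$ is the universal such $*$-algebra in which $r,s$ preserve $*$, $v$ is unitary, $\bar v$ is invertible and $r(\hat F)\,\bar v^{-\mathsf T}=v\,s(F)$.

**Theorem 1.** *The algebra $A_o$ has a unique structure of $(B,\Gamma)$-Hopf algebroid, and $A_u$ has a unique structure of $(B,\Gamma)$-Hopf $*$-algebroid, such that $v_{ij}$ has degree $(\gamma_i,\gamma_j)$ and*
$$\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj},\qquad \epsilon(v_{ij})=\delta_{ij}\gamma_i,\qquad S(v_{ij})=(v^{-1})_{ij}.$$

### Previous work

These algebras are dynamical versions of the quantum groups of Van Daele and Wang [VW]. Theorem 1 is due to Timmermann [T, Introduction and Theorems 2.4.2, 2.4.5], who also assumes $F^*=F$ for $A_u$. His is the only proof I know in the literature.

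That proof transports the defining relations along each structure map. It introduces a groupoid of matrices and intertwiners, with functors for coproduct, counit, opposite, transpose, inverse and conjugate, and proves four commutation rules between them [T, §2.3]. For $A_u$ it also builds an auxiliary Hopf algebroid, constructs an involution on it, and identifies it with $A_u$ [T, 2.4.6–2.4.9]. The check of the axioms is left to the reader.

Several related results are known.

* Wang [W, Theorem 1] shows that a matrix bialgebra is Hopf exactly when its generating matrix is invertible *and the inverse satisfies the opposite relations*.
* For relations of FRT type, the opposite relations have been derived from invertibility by direct calculation. See Etingof–Varchenko [EV, Proposition 4.4], Otsuto–Shibukawa [OS, Proposition 4.2] and Farinati [F2, Lemma 2.3].
* Tannaka duality [H] produces Hopf algebroids from rigid categories. To obtain Theorem 1 that way, one would still have to build the category, identify the reconstructed algebra, and produce $S$ and $*$ in the form above.

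### What is new

We replace the transport of relations by one criterion, Proposition 2: *if the relations are primitive and the generating matrices are invertible, then the algebra is Hopf.* This has three consequences.

1. No opposite relation has to be checked. The functors of [T, §2.3] and their commutation rules disappear, and $F$ is never transposed.
2. The unitary case needs no auxiliary algebra, because the conjugate of a primitive matrix is primitive.
3. The hypothesis $F^*=F$ is not needed.

The ingredients have precedents. I take the term "primitive matrix" from Li–Zhu [LZ], and formula (4) below is the matrix form of the usual formula for the antipode of a skew-primitive element. Over a field, Lemma 3(i) is a folklore computation, written out in [F1, §1]. In the proof of Proposition 2, the degree argument of Step 1 appears in [T, Lemma 2.3.5], and Step 2 adapts [KR, Proposition 2.2]. All of these are proved below.

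## 2. The criterion

Let $\alpha,\beta$ be tuples in $\Gamma$, and write $\alpha^{-1}=(\alpha_i^{-1})$. A matrix has **type** $(\alpha,\beta)$ if its $(i,j)$ entry has degree $(\alpha_i,\beta_j)$. Type $\alpha$ means type $(\alpha,\alpha)$. For matrices of types $(\alpha,\beta)$ and $(\beta,\beta')$, put $x\boxtimes y=(\sum_kx_{ik}\otimes y_{kj})$.

A **corepresentation** of a bialgebroid is a matrix $p$ of some type $\alpha$ with $\Delta(p)=p\boxtimes p$ and $\epsilon(p)=\operatorname{diag}(\alpha)$. It need not be invertible. A matrix $R$ of type $(\alpha,\beta)$ is **primitive** if
$$\Delta(R)=p\boxtimes R+R\boxtimes q,\qquad\epsilon(R)=0\tag{3}$$
for some corepresentations $p,q$ of types $\alpha,\beta$.

Take a family of square matrices $x$ of symbols, each with a prescribed type. Let $T$ be the algebra generated by $B\otimes B$ and these symbols, subject only to (1) for each symbol. The relations are homogeneous and (1) passes to products, so $T$ is a $(B,\Gamma)$-algebra.

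A morphism or antimorphism out of $T$ may send the symbols to arbitrary elements of the appropriate degrees, since the required relations are instances of (1) in the target. In particular, declaring each $x$ to be a corepresentation defines morphisms $\Delta$ and $\epsilon$. The coassociativity and counit laws hold on generators, hence on $T$. We call $T$ the **free bialgebroid** on the matrices $x$.

**Proposition 2.** *Let $T$ be a free bialgebroid, and let $I$ be the ideal generated by the entries of a set of primitive matrices. If every generating matrix $x$ is invertible over $A=T/I$, then $A$ is a $(B,\Gamma)$-Hopf algebroid, with the induced $\Delta,\epsilon$ and with $S(x)=x^{-1}$.*

*Proof.* The ideal $I$ is homogeneous. By (3), it is killed by $\epsilon$ and by $T\xrightarrow{\Delta}T\tilde\otimes T\to A\tilde\otimes A$. So $A$ is a bialgebroid.

*Step 1: define $S$ on $T$.* Let $x$ have type $\alpha$, and let $y_{kj}$ be the component of $(x^{-1})_{kj}\in A$ of degree $(\alpha_j^{-1},\alpha_k^{-1})$. Taking the component of degree $(\alpha_i\alpha_j^{-1},e)$ in $\sum_kx_{ik}(x^{-1})_{kj}=\delta_{ij}$ gives $xy=1$. Thus $x^{-1}=y$ has the degrees needed to define an antimorphism
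$$S\colon T\to A,\qquad S(x)=x^{-1}.$$

*Step 2: the identities (2) hold for all $a\in T$, with products taken in $A$.* Their left sides are well defined, since
$$a\,s(b)\,S(c)=a\,S(c\,r(b)),\qquad S(s(b)a)\,c=S(a)\,r(b)\,c.$$
For $a=r(b)$ or $a=s(b)$, the two identities read $r(b)=r(b)$ and $s(b)=s(b)$. For the entries of $x$, they read $xx^{-1}=1$ and $x^{-1}x=1$.

By linearity, it remains to pass to products. Suppose (2) holds for $a\in T_{g,h}$ and $a'\in T_{g',h'}$. Since $\epsilon$ preserves degrees, we can write $\epsilon(a)=bg=hc$ and $\epsilon(a')=b'g'=h'c'$ with $b,c,b',c'\in B$. The elements $a_{(1)}$ have left degree $g$, and the elements $a'_{(2)}$ have right degree $h'$. So (1) gives
$$\sum a_{(1)}a'_{(1)}S(a'_{(2)})S(a_{(2)})=\sum a_{(1)}\,r(b')\,S(a_{(2)})=r\big(g(b')\,b\big)=\hat r(\epsilon(aa')),$$
$$\sum S(a'_{(1)})S(a_{(1)})a_{(2)}a'_{(2)}=\sum S(a'_{(1)})\,s(c)\,a'_{(2)}=s\big(c'\,h'^{-1}(c)\big)=\check s(\epsilon(aa')).$$

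*Step 3: $S$ kills $I$.* Let $R$ be one of the given primitive matrices, with $p,q$ as in (3). Applying Step 2 to the entries of $R$ and of $q$ gives
$$S(p)\,R+S(R)\,q=0,\qquad q\,S(q)=1.$$
Therefore
$$S(R)=-S(p)\,R\,S(q),\tag{4}$$
which is zero because $R=0$ over $A$. So $S$ descends to $A$, where it satisfies (2). $\square$

The next lemma supplies the primitive matrices we need.

**Lemma 3.** *Let $p,q$ be corepresentations of a bialgebroid, of types $\alpha,\beta$.*

(i) *Let $X$ be a possibly rectangular matrix over $B$ with $X_{ij}=0$ unless $\alpha_i=\beta_j$, and put $\hat X=(\alpha_i(X_{ij}))$. Then $R=p\,s(X)-r(\hat X)\,q$ is primitive.*

(ii) *If $\beta=\alpha^{-1}$, then the entries of $pq^{\mathsf T}-1$ form a primitive column, and the entries of $1-q^{\mathsf T}p$ form a primitive row.*

*Proof.* (i) The condition on $X$ shows that both terms of $R$ have type $(\alpha,\beta)$, and that $\epsilon(R_{ij})=\alpha_iX_{ij}-\hat X_{ij}\beta_j=0$. By (1), we have $p_{ik}\,s(X_{kl})=s(\hat X_{kl})\,p_{ik}$. Hence $(p\,s(X))\boxtimes q=p\boxtimes(r(\hat X)q)$. These two terms cancel in the sum
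$$p\boxtimes R+R\boxtimes q=p\boxtimes(p\,s(X))-(r(\hat X)q)\boxtimes q=\Delta(R).$$

(ii) Since $\Delta$ and $\epsilon$ are multiplicative, the Kronecker product $(p\odot q)_{ij,kl}=p_{ik}q_{jl}$ is a corepresentation of type $(\alpha_i\beta_j)_{ij}$. Likewise $q\odot p$ is a corepresentation, and so is the $1\times1$ matrix $1$, of type $(e)$. The column $d=(\delta_{ij})_{ij}$ is supported on pairs with $\alpha_i\beta_j=e=\beta_i\alpha_j$. By (i), the matrices
$$(p\odot q)\,d-d\qquad\text{and}\qquad d^{\mathsf T}-d^{\mathsf T}(q\odot p)$$
are primitive. They have the stated entries. $\square$

## 3. Proof of Theorem 1

We begin with two observations on the presentations.

First, $\hat F$ is invertible over $B$. With $D=\operatorname{diag}(\nabla)$, it equals $DFD$ in the orthogonal case and $DFD^{-1}$ in the unitary case. So it has an inverse over $B\rtimes\Gamma$, whose degree-$(e,e)$ part is an inverse over $B$.

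Second, if an invertible matrix $x$ satisfies (a) for a tuple $\alpha$, then $x^{-\mathsf T}$ satisfies (a) for $\alpha^{-1}$. Indeed, (a) says that
$$x\,r(b)=\operatorname{diag}\big(r(\alpha_i(b))\big)\,x,\qquad s(b)\,x=x\,\operatorname{diag}\big(s(\alpha_j^{-1}(b))\big),$$
and we multiply each equation by $x^{-1}$ on the left and on the right. So naming $x^{-\mathsf T}$ as a generator of type $\alpha^{-1}$ imposes no new relation.

**The orthogonal case.** Let $T$ be free on $v$ of type $\nabla$ and $w$ of type $\nabla^{-1}$. Then $A_o=T/I$, where $I$ is generated by the entries of
$$vw^{\mathsf T}-1,\qquad 1-w^{\mathsf T}v,\qquad v\,s(F)-r(\hat F)\,w.$$
By Lemma 3, these entries form primitive matrices. Over $A_o$, the matrix $v$ is invertible, and so is $w=r(\hat F)^{-1}v\,s(F)$. Proposition 2 applies.

**The unitary case.** Let $T$ be free on $v,z$ of type $\nabla$ and $\bar v,\bar z$ of type $\nabla^{-1}$. Taking adjoints in (1) gives (1) for the inverse degree. So $T$ has an involution that commutes with $r,s$ and satisfies $v_{ij}^*=\bar v_{ij}$ and $z_{ij}^*=\bar z_{ij}$. The maps $\Delta,\epsilon$ commute with it on generators, hence everywhere. Applying $*$ to (3) therefore shows that $\bar R$ is primitive whenever $R$ is.

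Now $A_u=T/I$, with $z$ representing $\bar v^{-\mathsf T}$. Here $I$ is generated by the entries of
$$v\bar v^{\mathsf T}-1,\qquad 1-\bar v^{\mathsf T}v,\qquad \bar vz^{\mathsf T}-1,\qquad 1-z^{\mathsf T}\bar v,\qquad v\,s(F)-r(\hat F)\,z$$
and their adjoints. By Lemma 3 and the previous paragraph, these elements form primitive matrices.

Over $A_u$, the matrices $v$, $\bar v$ and $z^{\mathsf T}$ are invertible. Hence so are $z=r(\hat F)^{-1}v\,s(F)$ and $\bar z=(z^{\mathsf T})^*$. Proposition 2 applies. The induced $\Delta,\epsilon$ commute with $*$, so $A_u$ is a Hopf $*$-algebroid.

**Uniqueness.** By the formulas for $w$ and $z$, the algebra $A_o$ and the $*$-algebra $A_u$ are generated by $r(B)$, $s(B)$ and the entries of $v$. This determines the grading, $\Delta$ and $\epsilon$. The identities (2) force $S(p)=p^{-1}$ for every corepresentation $p$. Taking $p=v$, and also $p=\bar v$ for $A_u$, determines $S$. $\blacksquare$

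**Remark.** The definitions used here are those in the introduction of [T]. In [T, §2.4], $A_o$ and $A_u$ are instead defined as universal objects among graded algebras. The algebras above have that universal property too. Indeed, the argument of Step 1 shows that in any $(B,\Gamma)$-algebra, if $x$ is invertible of type $\alpha$, then $x^{-\mathsf T}$ has type $\alpha^{-1}$. So both formulations of the theorem are proved.
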